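\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
We study bootstrap percolation with threshold 2 on the Hamming torus $[n]^d$ when $n+d\to\infty$ in an arbitrary way. For every $i\le d$ we find, up to an error $o(1)$, the probability that an $i$-dimensional subtorus becomes open. When $d\to\infty$ this gives a sharp threshold for spanning, uniformly in $n\ge2$, with a critical window of relative width $d^{-1/2}$ and a Gumbel law inside it. The second term of the critical probability and the window are new even for the hypercube. For fixed $d$ we compute the limiting spanning probability in the dimensions $d=6,12,20,\dots$, where it was not known.
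\end{abstract}

\title[Threshold 2 on Hamming tori of every size and dimension]{Bootstrap Percolation with Threshold 2 on Hamming Tori of Every Size and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bootstrap percolation, introduced by Chalupa, Leath and Reich \cite{clr}, is a growth process on a graph. It starts from a set $\omega_0$ of open nodes and repeatedly opens every node that has at least $\theta$ open neighbors. We write $\omega_\infty$ for the set of nodes that are eventually open. Under $\prob_p$ each node belongs to $\omega_0$ independently with probability $p$. The critical probability $p_c$ is the value of $p$ at which $\omega_\infty$ is the whole graph with probability $1/2$. For $\theta=2$, Aizenman and Lebowitz \cite{al} found the order of $p_c$ on grids of fixed dimension, and Holroyd \cite{holroyd} found its asymptotic value in dimension two.

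This paper concerns $\theta=2$ on the Hamming torus, the graph on $[n]^d$ in which two nodes are adjacent when they differ in a single coordinate. A \emph{subtorus} of dimension $i$ is obtained by fixing $d-i$ coordinates. Let $\cC_i$ be the event that $\omega_\infty$ contains such a subtorus, so that $\cC_d$ is the event that everything becomes open, and put
\[
J=J_d=\max\{j: j(j+1)<d\}.
\]
Earlier work covers three ranges of the parameters.

The first is fixed $d$ and $n\to\infty$, introduced by Gravner, Hoffman, Pfeiffer and Sivakoff \cite{ghps} for general $\theta$. For $\theta=2$, Slivken \cite{slivken} proved that if $j\le J$ and $p=an^{-d/(j+1)-j}$, then
\begin{equation}\label{eq:slivken}
\prob_p(\cC_{2j})\to1-\exp\left(-\binom d{2j}(2j)!\,2^{-j-1}a^{j+1}\right).
\end{equation}
He showed that $\prob_p(\cC_d)$ has the same limit as $\prob_p(\cC_{2J})$ unless $d=(J+1)(J+2)$. In those exceptional dimensions he obtained bounds.

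The second is the hypercube, $n=2$. Balogh and Bollob\'as \cite{bb} found the order of $p_c$, and Balogh, Bollob\'as and Morris \cite{bbm} proved that, for large $d$ and a constant $\lambda_2\approx1.166$,
\begin{equation}\label{eq:bbm}
1+\frac{\log_2d}{\sqrt d}\le\frac{p_c}{16\lambda_2d^{-2}2^{-2\sqrt d}}\le1+\frac{5(\log_2d)^2}{\sqrt d}.
\end{equation}

The third is $d\to\infty$ with $2\le n\le2^{\sqrt d}$. Here Kang, Missethan and Schmid \cite{kms} proved
\begin{equation}\label{eq:kms}
d^{-2}n^{1-2\sqrt d}\le p_c\le200\,d^{-2}n^{1-2\sqrt d}.
\end{equation}
They left open both the sharp threshold and the case of larger $n$.

We prove one formula, as precise as \eqref{eq:slivken}, that holds with no relation between $n$, $d$ and the dimension of the subtorus. The single exception is $d=6$, which has its own formula. It follows that the ratio in \eqref{eq:bbm} equals $1+(2\log d+O(1))/\sqrt d$, where $\log$ is the natural logarithm. More generally, we determine $p_c$ up to a factor $1+o(d^{-1/2})$ as $d\to\infty$, for all $n\ge2$. Thresholds $\theta\ge3$ are not treated here.

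The main obstacle is that, for bounded $n$, the smallest sets that span subtori of the critical dimension come in overlapping clumps. We replace their number by a signed count to which each clump contributes exactly one, and show that this signed count is asymptotically Poisson.

\section{Statements}

The \emph{span} $\spn S$ of a set $S$ is the set $\omega_\infty$ obtained from $\omega_0=S$. A subtorus $V$ is \emph{internally spanned} if $\spn{\omega_0\cap V}=V$. Let $\cI_i$ be the event that some subtorus of dimension $i$ is internally spanned.

At least $j+1$ nodes are needed to span $[n]^{2j}$. Let $\tau_j=\tau_j(n)$ be the number of sets of exactly $j+1$ nodes that do so, with $\tau_0=1$, and define
\begin{equation}\label{eq:defs}
\begin{gathered}
c_j=\frac{2^j\tau_j}{(2j)!\,(n-1)^{2j}n^{j(j+1)}},\qquad
t_j=\binom d{2j}n^{d-2j}\tau_j\,p^{j+1},\\
\mu_j=\binom{d-2j}2(n-1)^2n^{2j}p,
\end{gathered}
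\end{equation}
with $\mu_j=0$ if $2j>d-2$. Thus $t_j$ is the expected number of open sets of $j+1$ nodes that span a subtorus of dimension $2j$. The expected number of open nodes at distance exactly 2 from such a subtorus is $\mu_j$.

Let $\lambda_n$ be the smallest positive zero of
\[
E_n(x)=\sum_{m\ge0}\frac{(-x)^m}{m!\,n^{m(m-1)}}.
\]
For $n=2$ this is the constant in \eqref{eq:bbm}. Lemma \ref{lem:cj} shows that $1<\lambda_n<6/5$, that
\[
\kappa_n=\lim_{j\to\infty}c_j\lambda_n^j
\]
exists and is positive, and that $\lambda_n\to1$ and $\kappa_n\to1/2$ as $n\to\infty$. Finally, for $h\in\{0,1,\dots,\infty\}$, put
\begin{align}
\psi_n(x)&=\sum_{m\ge r\ge1}\frac{(-1)^{m+1}\lambda_n^r\,x^{m-r}}{m!\,n^{(r-1)(2m-r)}},\label{eq:psi}\\
\phi_n(y,h)&=\psi_n(y/n^2)-\sum_{0\le u<h}(y/\lambda_n)^un^{u(u-1)}\exp(-yn^{2u}).\label{eq:phi}
\end{align}

Dimensions $d\le3$ are covered by \cite{ghps,slivken}. Our main theorem treats the rest.

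\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge4$, $1\le i\le d$ and $p$ vary in any way such that $n+d\to\infty$, excluding the case where $d=6$ and $i\ge3$. Put $j=\lceil i/2\rceil$ and $k=\min\{j,J_d\}$, and suppose that $t_k\to\Lambda\in(0,\infty)$. Then
\[
\prob_p(\cC_i)=1-\exp\big(-\Lambda\,\phi_n(\mu_k,j-k)\big)+o(1).
\]
If $j\le J_d$, then also $\prob_p(\cC_{2j-1}\setminus\cI_{2j})\to0$.
\end{theorem}

For fixed $d$ and $j\le J_d$ we have $\phi_n(\mu_j,0)\to1$ and $c_j\to1/2$, which recovers \eqref{eq:slivken}. The Poisson limit of \cite{slivken} extends as follows.

\begin{theorem}\label{thm:poisson}
Let $n+d\to\infty$, $1\le j\le J_d$ and $t_j\to\Lambda\in(0,\infty)$. If $n^{d/(j+1)-j}\to\infty$, then the number of internally spanned subtori of dimension $2j$ converges in distribution to a Poisson variable with mean $\Lambda$.
\end{theorem}

For the whole torus in high dimension, Theorem \ref{thm:main} takes the following form.

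\begin{theorem}\label{thm:window}
Let $d\to\infty$, let $n=n(d)\ge2$ be arbitrary, let $x$ be bounded, and put
\[
p=\frac{2\lambda_n}{d^2}\Big(\frac n{n-1}\Big)^2n^{-d/(J+1)-J}\Big(1+\frac{2\log d+x}{\sqrt d}\Big).
\]
Then $\prob_p(\cC_d)=1-\exp(-A_{n,d}\,e^x)+o(1)$, where
\[
A_{n,d}=\frac{2\kappa_n\lambda_n}{e^2}\Big(\frac n{n-1}\Big)^2\phi_n\big(\lambda_nn^{J+2-d/(J+1)},\infty\big)
\]
lies between two positive absolute constants. In particular, $p_c$ corresponds to $x=\log\log2-\log A_{n,d}+o(1)$, and for every fixed real $s$,
\[
\prob_{p_c(1+s/\sqrt d)}(\cC_d)\to1-2^{-e^s}.
\]
\end{theorem}

Note that $d/(J+1)+J=2\sqrt d-1+(\sqrt d-J-1)^2/(J+1)$. So the order of magnitude in \eqref{eq:kms} is correct whenever $\log n=O(\sqrt d)$. It fails along the dimensions $d=(J+1)(J+2)$ as soon as $\log n/\sqrt d\to\infty$.

The last theorem settles the exceptional fixed dimensions.

\begin{theorem}\label{thm:exceptional}
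Fix $J\ge1$, $d=(J+1)(J+2)$, $2J<i\le d$ and $a>0$. Let $p=an^{-2J-2}$ and $n\to\infty$. If $J\ge2$, then
\[
\prob_p(\cC_i)\to1-\exp\left(-\binom d{2J}(2J)!\,2^{-J-1}a^{J+1}\Big(1-e^{-a\binom{d-2J}2}\Big)\right).
\]
If $J=1$, so that $d=6$, then with $u=\exp(a^2e^{-6a}/2)-1$,
\[
\prob_p(\cC_i)\to1-e^{-15a^2/2}\big(1+15u+60u^2+80u^3+30u^4+6u^5\big).
\]
\end{theorem}

Section \ref{sec:det} describes the smallest spanning sets and introduces the signed count. Section \ref{sec:crit} counts these sets and relates them to the events $\cC_i$. Section \ref{sec:poisson} contains the Poisson approximations, and Section \ref{sec:proofs} the proofs of the theorems. Two longer arguments are given in the appendix.

Throughout, $q=n-1$, $Q=n^2$, $\lambda=\lambda_n$ and $\omega=\omega_0$. From now on a set is called open if it is contained in $\omega$. We write $(d)_m=d(d-1)\cdots(d-m+1)$. Constants, whether implicit or denoted by $C$, never depend on $n$, $d$ or $p$.

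\section{Deterministic Results}\label{sec:det}

For a nonempty set $S$ let $F(S)$ be the set of coordinates that are not constant on $S$, and let $\dim S=|F(S)|$. The \emph{hull} $\overline S$ is the smallest subtorus containing $S$. With $\dis$ denoting Hamming distance,
\begin{equation}\label{eq:dim}
\dim(A\cup B)=|F(A)\cup F(B)|+\dis(\overline A,\overline B).
\end{equation}
We use the following fact, which holds for all $n\ge2$; see \cite[Lemma 2.2]{slivken} and \cite[Section 2.2]{kms}.

\begin{lemma}\label{lem:merge}
Every subtorus equals its own span. If $V$ and $V'$ are subtori with $\dis(V,V')\le2$, then $\spn{V\cup V'}=\overline{V\cup V'}$.
\end{lemma}

Call $S$ \emph{full} if $\spn S=\overline S$. The following \emph{merging procedure} is standard \cite{al,holroyd,bb}. Start from any partition of $S$ into full sets, such as single nodes. As long as two parts have hulls within distance 2, replace them by their union. By Lemma \ref{lem:merge} all parts stay full. The final hulls are at mutual distance at least 3, so their union is $\spn S$. Any subtorus in $\spn S$ is connected and hence lies in one of them.

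In particular, if $S$ is full then the procedure ends with one part. By \eqref{eq:dim} and induction, a full set satisfies $\dim S\le2(|S|-1)$.

\begin{definition}
A full set $A$ is \textbf{tight} if $\dim A=2(|A|-1)$. Its \textbf{rank} is $\rk A=|A|-1$. A \textbf{partner} of $A$ is a tight set $D$, disjoint from $A$, such that $A\cup D$ is tight. We write $\partial A$ for the set of nodes at distance exactly 2 from $\overline A$.
\end{definition}

By \eqref{eq:dim}, two tight sets $A$ and $D$ are partners if and only if $F(A)\cap F(D)=\emptyset$ and $\dis(\overline A,\overline D)=2$. So $\{x\}$ is a partner of $A$ if and only if $x\in\partial A$. The last step of the merging procedure splits every tight set of positive rank into two partners.

\begin{lemma}\label{lem:lattice}
Let $U$ be tight.
\begin{enumerate}
\item[(a)] Every nonempty $S\subset U$ has $\dim S\ge2(|S|-1)$, with equality if and only if $S$ is full. Thus every full subset of $U$ is tight.
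\item[(b)] If $A,B\subset U$ are tight and intersect, then $A\cup B$ and $A\cap B$ are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $|U|$. Split $U$ into partners $U_1,U_2$. We may assume that both sets $S_l=S\cap U_l$ are nonempty. Then
\[
\dim S=\dim S_1+\dim S_2+\dis(\overline{S_1},\overline{S_2})\ge2(|S_1|-1)+2(|S_2|-1)+2.
\]
Equality forces $S_1$ and $S_2$ to be full with hulls at distance 2, so $S$ is full. Conversely, a full set satisfies the reverse inequality.

In (b), $A\cup B$ is full and therefore tight. Hence
\[
\dim(A\cap B)\le|F(A)\cap F(B)|=\dim A+\dim B-\dim(A\cup B)=2(|A\cap B|-1),
\]
and (a) applies.
\end{proof}

\begin{definition}
A node $x$ of a tight set $B$ is \textbf{removable} if $B\setminus\{x\}$ is tight. A \textbf{star} of type $(j,m)$ is a pair $(A,T)$ such that $A$ is tight of rank $j$, $T\subset\partial A$, $|T|=m$, and the \textbf{support} $A\cup T$ is tight.
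\end{definition}

The next lemma corresponds to the analysis of final pairs on the hypercube in \cite[Section 3.1]{bbm}.

\begin{lemma}\label{lem:removable}
Let $B$ be tight of rank at least 2. The stars with support $B$ are exactly the pairs $(B\setminus T,T)$ in which $T$ is a set of removable nodes.
\end{lemma}

\begin{proof}
If $(A,T)$ is such a star and $x\in T$, then $B\setminus\{x\}$ is full, so $x$ is removable.

Conversely, let $T\ne B$ consist of removable nodes. By Lemma \ref{lem:lattice}(b), $A=B\setminus T$ is tight, and so is $A\cup\{x\}$ for each $x\in T$. Thus $(A,T)$ is a star.

It remains to exclude $T=B$. In that case every nonempty subset of $B$ would be tight, so three nodes at mutual distance 2 would have dimension 4. But each non-constant coordinate contributes at least 2 to the sum of their three distances, which is 6.
\end{proof}

We now define the signed count. For any set $S$ let
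\[
\chi_K(S)=\sum(-1)^{|T|+1},
\]
where the sum is over all stars $(A,T)$ with support in $S$ and $\rk A<K\le\rk A+|T|$. Call a tight set \emph{$K$-regular} if it does not contain two partners of positive rank whose union has rank at least $K$.

\begin{lemma}\label{lem:euler}
If $U$ is a $K$-regular tight set and $\rk U\ge K\ge2$, then $\chi_K(U)=1$.
\end{lemma}

\begin{proof}
Let $A\subset U$ be tight of rank at least $K$. Splitting $A$ into partners shows that it has a removable node. If $A\ne U$, run the merging procedure on $U$ starting from $A$ and single nodes. The first part that merges with $A$ is a partner of $A$, and by regularity it is a single node. So $\partial A\cap U\neq\emptyset$.

Let $N(j,m)$ be the number of stars of type $(j,m)$ in $U$. For $r\ge K$,
\[
\chi_r(U)-\chi_{r+1}(U)=\sum_{m\ge1}(-1)^{m+1}N(r-m,m)-\sum_{m\ge1}(-1)^{m+1}N(r,m).
\]
By inclusion--exclusion and Lemma \ref{lem:removable}, the first sum counts the tight $A\subset U$ of rank $r$ that have a removable node. By Lemma \ref{lem:lattice}(a), every $T\subset\partial A\cap U$ gives a star, so the second sum counts those with $\partial A\cap U\ne\emptyset$. The difference is therefore 1 if $r=\rk U$ and 0 otherwise. Since $\chi_r(U)=0$ for $r>\rk U$, the lemma follows.
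\end{proof}

\section{Critical Probability}\label{sec:crit}

Let $X_j$ be the number of open tight sets of rank $j$, so that $\expect X_j=t_j$.

\subsection{Counting tight sets}

From \eqref{eq:defs},
\begin{equation}\label{eq:tj}
t_j=c_j\,n^dp\,\mu_0\cdots\mu_{j-1}.
\end{equation}
Each node of $\partial A$ differs from $\overline A$ in a pair of coordinates, and $T\subset\partial A$ gives a star exactly when these pairs are disjoint. So the expected number of stars of type $(j,m)$ with open support is
\begin{equation}\label{eq:stars}
t_{j,m}=t_j\,\mu_j\cdots\mu_{j+m-1}\,Q^{-\binom m2}/m!\,.
\end{equation}
A tight set of rank $a$ has $\binom{d-2a}{2b}\binom{d-2a-2b}2q^2n^{2a}\tau_b$ partners of rank $b$. The expected number of them that are open is therefore
\begin{equation}\label{eq:partners}
c_b\,Q^{-ab}\mu_a\cdots\mu_{a+b}.
\end{equation}

The inclusion--exclusion in the next proof is that of \cite{bbm}, where it counts the subsets of the hypercube that span one node at a time.

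\begin{lemma}\label{lem:cj}
We have $1<\lambda_n<6/5$ and $c_j\le1$. Uniformly in $n\ge2$ and $j\ge0$,
\[
c_j\lambda_n^j=\kappa_n+O\big((3/5)^j\big),\qquad c_j\lambda_n^j\asymp1,\qquad\kappa_n\asymp1.
\]
As $n\to\infty$ we have $\lambda_n\to1$, $\kappa_n\to1/2$, and $c_j\to1/2$ for each $j\ge1$.
\end{lemma}

\begin{proof}
The numbers $c_j$ do not depend on $d$, which we may take as large as needed. We have $c_0=1$ and $c_1=1/2$. For $j\ge2$, let $g_j/c_j$ be the fraction of tight sets of rank $j$ that have no removable node. Such a set splits into partners of positive rank, so \eqref{eq:tj} and \eqref{eq:partners} give
\[
0\le g_j\le\frac12\sum_{\substack{a+b=j-1\\a,b\ge1}}c_ac_b\,Q^{-ab}.
\]
Also $c_j\le c_{j-1}+g_j$ by \eqref{eq:stars} with $m=1$. By induction $c_j\le\frac12+\frac12\sum_{a,b\ge1}4^{-ab}<1$ for $j\ge1$, and hence
\begin{equation}\label{eq:gj}
g_j\le(j-2)Q^{2-j}.
\end{equation}

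By Lemma \ref{lem:removable}, inclusion--exclusion and \eqref{eq:stars}, we have $g_j=\sum_{m=0}^j(-1)^mc_{j-m}Q^{-\binom m2}/m!$ for $j\ge2$. Equivalently,
\[
E_n(x)\sum_{j\ge0}c_jx^j=G(x),\qquad\text{where }G(x)=1-\frac x2+\sum_{j\ge3}g_jx^j.
\]
By \eqref{eq:gj}, $G$ is analytic for $|x|<4$ and bounded on $|x|\le2$, uniformly in $n$.

On $|x|=2$ we have $|E_n(x)-(1-x)|<0.53$ and $|1-x|\ge1$. By Rouch\'e's theorem $E_n$ has exactly one zero in $|x|\le2$, and it is simple. Since $E_n(1)>0>E_n(6/5)$, this zero is $\lambda$ and lies in $(1,6/5)$. The residue theorem gives
\[
c_j=\kappa_n\lambda^{-j}+O(2^{-j}),\qquad\kappa_n=\frac{G(\lambda)}{-\lambda E_n'(\lambda)}.
\]
Here $G(\lambda)\ge2/5$ and $-E_n'(\lambda)=E_n(\lambda/Q)\in[0.7,1]$, so $\kappa_n\asymp1$. Hence $c_j\lambda^j\asymp1$ for all $j$ beyond an absolute constant. For smaller $j$ use $c_{j-1}\le(j+1)c_j$, which follows from $t_{j-1,1}\le(j+1)t_j$.

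Finally, $E_n\to1-x$ and $G\to1-x/2$ uniformly on $|x|\le2$ as $n\to\infty$. This gives the three limits.
\end{proof}

\begin{lemma}\label{lem:subsets}
The following hold with absolute constants.
\begin{enumerate}
\item[(a)] For $0\le a\le j\le d/2$, a uniformly random tight set of rank $j$ has on average $O(2^{j-a})$ tight subsets of rank $a$.
\item[(b)] The expected number of open tight sets of rank $j$ that are not $K$-regular is $O(j^2Q^{2-K}t_j/c_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be tight of rank $a\ge1$. By the merging procedure and Lemma \ref{lem:lattice}(a), every tight $U\supset A$ is reached from $A$ by repeatedly adjoining a partner. By \eqref{eq:partners}, the expected number of such $U$ of rank $j$ with $U\setminus A$ open is at most
\[
\mu_a\cdots\mu_{j-1}\prod_{l\ge1}\sum_{b\ge0}4^{-lb}=O(\mu_a\cdots\mu_{j-1}).
\]
So the average in (a) is $O(t_a\mu_a\cdots\mu_{j-1}/t_j)=O(c_a/c_j)=O(\lambda^{j-a})$. For $a=0$ it is $j+1\le2^j$.

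For (b), let $A$ range over the unions of two partners of positive rank with $K\le a\le j$. As in \eqref{eq:gj}, the expected number of open such sets of rank $a$ is at most $aQ^{2-a}t_a/c_a$. Multiply by the bound above and sum over $a$.
\end{proof}

\subsection{Tight sets are necessary}

We work along sequences of parameters $n,d,p,K$ that satisfy
\begin{equation}\tag{H}\label{H}
n+d\to\infty,\qquad1\le K\le d/2,\qquad K=O(\sqrt d),\qquad\mu_{K-1}=O(1),\qquad t_K=O(1).
\end{equation}
Constants may depend on the bounds in \eqref{H}. Under \eqref{H} we have $d-2K+1\asymp d$. Hence $p=O(d^{-2}q^{-2})$, so $Kp\to0$, and
\begin{equation}\label{eq:mu}
\mu_l=O(4^{l-K}\mu_{K-1})\qquad(0\le l<K).
\end{equation}
In particular, a product of $b$ of these numbers, with distinct indices, is at most $C^b4^{-\binom b2}$.

\begin{lemma}\label{lem:necessary}
Assume \eqref{H}. With probability $1-o(1)$ the following hold.
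\begin{enumerate}
\item[(a)] Every internally spanned subtorus of dimension $2K$ is the hull of an open tight set.
\item[(b)] If $\cC_{2K-1}$ occurs, then either $X_K>0$, or $K=2$ and there are internally spanned planes $V,V'$ at distance 2 with $F(V)\cap F(V')=\emptyset$.
\end{enumerate}
When $K=2$, the probability that such planes exist is $O(\mu_1)$.
\end{lemma}

The proof is in the appendix.

\subsection{Growth from a tight set}

\begin{lemma}\label{lem:growth}
There is an absolute constant $C$ such that, whenever $\mu_K\ge1$,
\[
\prob_p(\{X_K>0\}\setminus\cC_d)\le C\,t_K\,e^{-\mu_K/C}.
\]
\end{lemma}

\begin{proof}
Condition on a given tight set of rank $K$ being open. Let $V_0$ be its hull and let $Z_0=\partial V_0$. If $Z_l$ contains an open node $x$, put $V_{l+1}=\overline{V_l\cup\{x\}}$, which lies in $\omega_\infty$. Let $Z_{l+1}$ consist of the nodes of $\partial V_{l+1}$ whose nearest point in $V_{l+1}$ is outside $V_l$. These nodes are at distance at least 3 from $V_l$, so they have not been examined before. Moreover $p|Z_l|\ge\frac34\mu_{K+l}$.

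If $d$ is even, continue until $V_l$ is the whole torus. If $d$ is odd, stop when $\dim V_l=d-1$ and examine the $q^3n^{d-3}$ nodes at distance 3 from $V_{l-1}$. Any open one completes the torus, and the expected number of open ones is at least $\mu_{K+l-1}/3$.

The ratio $\mu_{j+1}/\mu_j=Q\binom{d-2j-2}2/\binom{d-2j}2$ is at least $8/5$ if $d-2j\ge6$, and at least $2/3$ if $d-2j\in\{4,5\}$. So the failure probabilities of all the steps sum to at most $Ce^{-\mu_K/C}$. A union bound over the initial tight set finishes the proof.
\end{proof}

\section{Poisson Approximation}\label{sec:poisson}

We use the identity behind the Chen--Stein method \cite{chen}. Our variables can be negative, so we apply it through characteristic functions, as Tikhomirov \cite{tikh} did for the normal law. Let $\mathbf e_l$ denote the standard basis vectors.

\begin{lemma}\label{lem:stein}
Fix $r\ge1$ and real numbers $\Lambda_1,\dots,\Lambda_r$. Let $W$ be a sequence of integrable random vectors in $\mathbb Z^r$ such that, for each $l$,
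\[
\sup_{|f|\le1}\big|\expect[W_lf(W)]-\Lambda_l\,\expect f(W+\mathbf e_l)\big|\to0.
\]
Then every $\Lambda_l$ is nonnegative, and $W$ converges in distribution to a vector of independent Poisson variables with means $\Lambda_l$.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathbb R^r$ and let $g(s)=\expect e^{\mathrm is\xi\cdot W}$. Then $g'(s)=g(s)\sum_l\mathrm i\xi_l\Lambda_le^{\mathrm is\xi_l}+o(1)$ uniformly in $s$, and $g(0)=1$. Hence $g(1)\to\exp\sum_l\Lambda_l(e^{\mathrm i\xi_l}-1)$. The bound $|g|\le1$ forces $\Lambda_l\ge0$, and the continuity theorem applies.
\end{proof}

Conditioned on a set $B$ being open, $\omega$ has the law of $\omega\cup B$. To check the hypothesis of Lemma \ref{lem:stein}, we therefore study the effect of adding $B$. In what follows $B$ is always independent of $\omega$.

\begin{lemma}\label{lem:plantset}
Assume \eqref{H} and $\mu_{K-1}\to0$. Let $B$ be a uniformly random tight set of rank $K$. With probability $1-o(1)$ we have $B\cap\omega=\emptyset$, and $B$ is the only tight subset of $\omega\cup B$ of rank $K$ that meets $B$.
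\end{lemma}

\begin{proof}
The first claim holds because $Kp\to0$. Suppose that there is another such subset. Take a minimal tight subset of it that meets both $B$ and the complement of $B$, and split it into partners. By minimality one partner lies in $B$ and the other in $\omega\setminus B$. Their ranks $a$ and $b$ satisfy $a+b<K$. By Lemma \ref{lem:subsets}(a), \eqref{eq:partners} and \eqref{eq:mu}, the expected number of such pairs is
\[
O\Big(\sum_{a+b<K}2^{K-a}\mu_a\cdots\mu_{a+b}\Big)=O\Big(\sum_{a<K}2^{K-a}\mu_a\Big)=O(\mu_{K-1}).\qedhere
\]
\end{proof}

When $\mu_{K-1}$ is not small, adding $B$ may create several tight sets of rank $K$. The signed count still increases by exactly one.

\begin{lemma}\label{lem:plantstar}
Assume \eqref{H} and $K\to\infty$. Fix $m\ge r\ge1$, and let $B$ be the support of a uniformly random star of type $(K-r,m)$. With probability $1-o(1)$,
\[
\chi_K(\omega\cup B)=\chi_K(\omega)+1.
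\]
\end{lemma}

This lemma is also proved in the appendix.

\begin{proposition}\label{prop:poisson}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] If $\mu_{K-1}\to0$ and $t_K\to\Lambda$, then $X_K$ converges in distribution to a Poisson variable with mean $\Lambda$.
\item[(b)] If $K\to\infty$, then $\prob_p(X_K=0)=\exp(-t_K\psi_n(\mu_{K-1}))+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $B$ as in Lemma \ref{lem:plantset}, $\expect[X_Kf(X_K)]=t_K\expect f(X_K(\omega\cup B))$. So (a) follows from Lemmas \ref{lem:stein} and \ref{lem:plantset}.

For (b), let $W=\chi_K(\omega)$ and let $B_{r,m}$ be the random set in Lemma \ref{lem:plantstar}. Then
\[
\expect[Wf(W)]=\sum_{m\ge r\ge1}(-1)^{m+1}t_{K-r,m}\,\expect f(\chi_K(\omega\cup B_{r,m})),
\]
where types for which no star exists are omitted. By \eqref{eq:tj} and \eqref{eq:stars},
\[
t_{K-r,m}=t_K\frac{c_{K-r}}{c_K}\,\mu_K\cdots\mu_{K+m-r-1}\frac{Q^{-\binom m2}}{m!}.
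\]
We have $\mu_{K-1+l}\le Q^l\mu_{K-1}$, and the two sides are asymptotically equal for fixed $l$. By Lemma \ref{lem:cj}, $t_{K-r,m}\le C^m/m!$ for all $m\ge r\ge1$, and for fixed $r$ and $m$,
\[
t_{K-r,m}=(1+o(1))\,t_K\frac{\lambda^r\mu_{K-1}^{m-r}}{m!\,n^{(r-1)(2m-r)}}.
\]
Dominated convergence and Lemma \ref{lem:plantstar} now give, uniformly in $|f|\le1$,
\[
\expect[Wf(W)]=t_K\psi_n(\mu_{K-1})\,\expect f(W+1)+o(1).
\]
Apply Lemma \ref{lem:stein} along subsequences on which $t_K\psi_n(\mu_{K-1})$ converges. It yields $\prob_p(W<0)\to0$ and $\prob_p(W=0)=\exp(-t_K\psi_n(\mu_{K-1}))+o(1)$.

It remains to compare $W$ with $X_K$. The support of any star counted by $W$ contains a tight set of rank $K$, so $W\ne0$ implies $X_K>0$. Conversely, an open tight set of rank $K$ either has no removable node or supports a star of type $(K-1,1)$. Thus
\[
\prob_p(X_K>0,\,W=0)\le t_Kg_K/c_K+t_{K-1,1}\,\prob_p(\chi_K(\omega\cup B_{1,1})=0).
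\]
The first term tends to zero by \eqref{eq:gj} and Lemma \ref{lem:cj}. The second is $O(\prob_p(W=-1))+o(1)=o(1)$.
\end{proof}

In the exceptional dimensions we need a version with marks. For a set $I$ of $2J$ coordinates, consider the open tight sets $A$ with $F(A)=I$. Let $W_{I,0}$ count those with $\partial A\cap\omega=\emptyset$, and let $W_{I,1}$ count the others.

\begin{proposition}\label{prop:marks}
Fix $d=(J+1)(J+2)$ with $J\ge1$, and let $n\to\infty$ with $t_J\to\Lambda$ and $\mu_J\to y$, both finite and positive. Then the variables $W_{I,0}$ and $W_{I,1}$ converge jointly to independent Poisson variables, with means $\Lambda e^{-y}/\binom d{2J}$ and $\Lambda(1-e^{-y})/\binom d{2J}$ respectively.
\end{proposition}

\begin{proof}
Let $B$ be a uniformly random tight set with $F(B)=I$, and let $\sigma$ be the indicator that $\partial B$ meets $\omega$. Since $\mu_{J-1}\to0$ and there are boundedly many choices of $I$, the conclusion of Lemma \ref{lem:plantset} holds for $B$, with $K=J$.

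Let $Z$ be the union of $A\cup\partial A$ over the open tight sets $A$ of rank $J$. Then $\expect|Z|=O(n^{2J+2})$ and $\expect|Z\cap\omega|=O(1)$. The law of $B$ is invariant under translations modulo $n$, we have $|\partial B|=O(n^{2J+2})$, and $d>2J+2$. So with probability $1-o(1)$, $B$ misses $Z$ and $\partial B$ misses $Z\cap\omega$. On these events
\[
W(\omega\cup B)=W(\omega)+\mathbf e_{I,\sigma},\qquad W(\omega)=W(\omega\setminus\partial B).
\]
Given $B$, the last vector is independent of $\sigma$, and $\prob_p(\sigma=0)\to e^{-y}$. Since
\[
\expect[W_{I,s}f(W)]=t_J\binom d{2J}^{-1}\expect\big[\mathbf 1_{\{\sigma=s\}}f(W(\omega\cup B))\big],
\]
Lemma \ref{lem:stein} applies.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

We first record some properties of $\psi_n$ and $\phi_n$.

\begin{lemma}\label{lem:phi}
The following hold uniformly in $n\ge2$.
\begin{enumerate}
\item[(a)] $\psi_n(0)=1$, and $\psi_n$ is Lipschitz on every bounded interval.
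\item[(b)] For finite $h$, $\phi_n(y,h)=(y/\lambda)^hQ^{\binom h2}\psi_n(yQ^{h-1})$.
\item[(c)] For $y\ge1/2$, the term of index $u$ in \eqref{eq:phi} and its derivative with respect to $\log y$ are $O(1/(yQ^u))$.
\item[(d)] If $\lambda\le y\le\lambda Q$, then $1/20\le\phi_n(y,h)\le2$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi_n(0)=1-E_n(\lambda)=1$, and the rest of (a) follows by differentiating \eqref{eq:psi}. Comparing coefficients gives $\psi_n(y/Q)-e^{-y}=(y/\lambda)\psi_n(y)$, and iterating this gives (b).

With $Y=yQ^u$, the term in (c) is at most $(Y/4)^ue^{-Y}$, and $u\le\log_4(2Y)$. Differentiation multiplies it by $u-Y$. This proves (c).

For (d), fix $r$ in \eqref{eq:psi} and let $0<x\le\lambda$. The sum over $m$ is a multiple of a Taylor remainder of $e^{-v}$ at some $v>0$. So it is bounded in absolute value by its first term, $\lambda^rn^{-r(r-1)}/r!$. The indices $r\ge2$ thus contribute less than $0.19$ in total. The index $r=1$ contributes $\lambda(1-e^{-x})/x\in[0.63,1.2]$. For $y\ge1$ the sum in \eqref{eq:phi} is at most $\sum_{u\ge0}4^{u(u-1)}e^{-4^u}<0.39$.
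\end{proof}

Next we locate $p$. Let $1\le k\le J$ and define $\beta$ by
\[
p=\beta\,\frac{2\lambda}{d^2}\Big(\frac nq\Big)^2n^{-d/(k+1)-k}.
\]
Then \eqref{eq:defs} and \eqref{eq:tj} give
\begin{equation}\label{eq:beta}
\mu_l=\lambda\beta\,\frac{(d-2l)_2}{d^2}\,n^{2l+2-k-d/(k+1)},\qquad
t_k=2c_k\lambda^{k+1}\Big(\frac nq\Big)^2\frac{(d)_{2k}}{d^{2k}}\cdot\frac{\beta^{k+1}}{d^2}.
\end{equation}
Suppose that $n+d\to\infty$ and $t_k\to\Lambda\in(0,\infty)$. Since $k(k+1)<d$, Lemma \ref{lem:cj} gives $\beta^{k+1}\asymp d^2$. It suffices to prove each theorem along a further subsequence of any given subsequence. So we may assume that we are in one of three situations.
\begin{enumerate}
\item[(i)] $d$ is fixed and $n\to\infty$. Then $\beta\asymp1$ and $\mu_{k-1}\le\lambda\beta n^{k-d/(k+1)}\to0$.
\item[(ii)] $d\to\infty$ and $k\le\sqrt d/2$. Then $\mu_{k-1}\le\lambda(Cd^22^{-d/2})^{1/(k+1)}\to0$.
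\item[(iii)] $d\to\infty$ and $k>\sqrt d/2$. Then $\beta\to1$ and $\mu_{k-1}\sim\lambda n^{k-d/(k+1)}\le\lambda$. If $k=J$, then also $\mu_J\sim\lambda n^{J+2-d/(J+1)}\ge\lambda$.
\end{enumerate}
In each situation \eqref{H} holds with $K=k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $y=\mu_k$.

\emph{Case 1: $j\le J$.} Take $K=k=j$. Then
\[
\{X_j>0\}\subset\cI_{2j}\subset\cC_i\subset\cC_{2j-1}.
\]
If $j=2$ we are in (i) or (ii), so $\mu_1\to0$. Hence by Lemma \ref{lem:necessary} these four events differ by probability $o(1)$. In (i) and (ii), $y/Q\le\mu_{k-1}\to0$, so $\phi_n(y,0)\to1$ and Proposition \ref{prop:poisson}(a) gives the formula. In (iii), $y/Q\sim\mu_{k-1}$ and Proposition \ref{prop:poisson}(b) gives it.

\emph{Case 2: $j>J$ and $d\to\infty$.} We are in (iii). Fix $M\ge2$, and let $K=J+h$ be the least integer $K\ge J$ such that $K=j$ or $\mu_K\ge M$. Eventually $\mu_{l+1}\ge3\mu_l$ for all $l\le2\sqrt d$. So eventually
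\[
h\le2+\log_2M,\qquad\mu_{K-1}\le M,\qquad t_K\le2\Lambda M^h,
\]
and \eqref{H} holds. Moreover $t_K\sim\Lambda(y/\lambda)^hQ^{\binom h2}$ and $\mu_{K-1}\sim yQ^{h-1}$. By Proposition \ref{prop:poisson}(b) and Lemma \ref{lem:phi}(a),(b),
\[
\prob_p(X_K>0)=1-e^{-\Lambda\phi_n(y,h)}+o(1).
\]
If $K=j$, we conclude as in Case 1. Otherwise $\mu_K\ge M$ and $\cC_d\subset\cC_i\subset\cC_{2K-1}$. Lemmas \ref{lem:necessary} and \ref{lem:growth} then give
\[
|\prob_p(\cC_i)-\prob_p(X_K>0)|\le C\Lambda M^{2+\log_2M}e^{-M/C}+o(1)
\]
with $C$ absolute. Also $\phi_n(y,h)-\phi_n(y,j-J)=O(1/M)$ by Lemma \ref{lem:phi}(c). Now let $M\to\infty$.

\emph{Case 3: $j>J$ and $d$ is fixed.} Since $d\ge4$ we have $d\ge2J+2$, so $y\asymp n^{J+2-d/(J+1)}$ is bounded away from zero. As $y/Q\to0$, we get
\[
\phi_n(y,j-J)=1-e^{-y}+o(1).
\]
If $d<(J+1)(J+2)$, then $y\to\infty$. Lemmas \ref{lem:necessary} and \ref{lem:growth} with $K=J$ give $\prob_p(\cC_i)=\prob_p(X_J>0)+o(1)$, and this tends to $1-e^{-\Lambda}$.

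If $d=(J+1)(J+2)$, then $J\ge2$ and we may assume that $y$ has a finite limit. Now \eqref{H} holds with $K=J+1\ge3$, and $\mu_K\asymp n^2$. The same two lemmas give $\prob_p(\cC_i)=\prob_p(X_{J+1}>0)+o(1)$. By \eqref{eq:gj}, with probability $1-o(1)$ every open tight set of rank $J+1$ has a removable node. In that case $X_{J+1}>0$ if and only if some $W_{I,1}$ is positive. By Proposition \ref{prop:marks} this has probability $1-\exp(-\Lambda(1-e^{-y}))+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Take $K=k=j$. The hypothesis gives $\mu_{j-1}\to0$ in each of (i)--(iii), so Proposition \ref{prop:poisson}(a) applies. The expected number of open tight sets of rank $j$ whose hull contains a further open node is at most $t_jn^{2j}p\le4t_j\mu_{j-1}\to0$. Together with Lemma \ref{lem:necessary}(a), this shows that with probability $1-o(1)$ exactly $X_j$ subtori of dimension $2j$ are internally spanned.
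\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Take $k=J$ and $\beta=1+(2\log d+x)/\sqrt d$ in \eqref{eq:beta}. Since $J=\sqrt d+O(1)$, we have $\beta^{J+1}\sim d^2e^x$ and $(d)_{2J}/d^{2J}\to e^{-2}$. Therefore
\[
t_J\sim2e^{-2}\kappa_n\lambda(n/q)^2e^x,\qquad\mu_J\sim y_0:=\lambda n^{J+2-d/(J+1)}\in[\lambda,\lambda Q].
\]
By Lemma \ref{lem:phi}(a),(c), $\phi_n(\mu_J,\lceil d/2\rceil-J)=\phi_n(y_0,\infty)+o(1)$. Theorem \ref{thm:main}, applied along subsequences on which $t_J$ converges, gives the formula. Lemmas \ref{lem:cj} and \ref{lem:phi}(d) give $A_{n,d}\asymp1$. The statements about $p_c$ follow because $\prob_p(\cC_d)$ increases with $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
Since $c_J\to1/2$, we have $t_J\to\binom d{2J}(2J)!\,2^{-J-1}a^{J+1}$ and $\mu_J\to a\binom{d-2J}2$. For $J\ge2$ the result is Case 3 above.

Let $d=6$. Let $\mathcal A$ be the event that some $W_{I,1}$ is positive, or that $W_{I,0}$ and $W_{I',0}$ are both positive for some disjoint pairs $I,I'$. Two planes with no free coordinate in common are within distance 2, so $\mathcal A\subset\cC_4$. There are $15n^2$ subtori of dimension 4, and $\mu_2\asymp n^2$. So with probability $1-o(1)$ each of them has an open node at distance 2, and then $\cC_4$ implies $\cC_6$.

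Conversely, every tight set of rank 2 has a removable node, and every internally spanned plane contains two open nodes at distance 2. Lemma \ref{lem:necessary}(b) with $K=2$ therefore gives $\prob_p(\cC_3\setminus\mathcal A)\to0$. Thus $\prob_p(\cC_i)=\prob_p(\mathcal A)+o(1)$ for $3\le i\le6$.

Apply Proposition \ref{prop:marks} with $\Lambda=15a^2/2$ and $y=6a$. For a family $\mathcal G$ of pairs, the probability that all $W_{I,1}$ vanish and $\{I:W_{I,0}>0\}=\mathcal G$ tends to $e^{-15a^2/2}u^{|\mathcal G|}$. We must sum this over the families without two disjoint pairs. In such a family either all pairs share a point or the pairs form a triangle. On six points there are $1,15,60,80,30,6$ such families of sizes $0,1,\dots,5$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:necessary}]
As in \cite{bb,slivken,kms}, we sum over the last merge and use the van den Berg--Kesten inequality \cite{bk}: the probability that two increasing events occur on disjoint sets of open nodes is at most the product of their probabilities. Such a union bound loses a factor $\lambda$ for every two dimensions. We apply it only to the error term, whose relative size grows by the larger factor $n$. Put
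\[
z=\Big(\frac{pq^2}{2\lambda}\Big)^{1/2},\qquad w_m=p\,m!\,z^mn^{m(m+2)/4},\qquad\epsilon_m=zn^{m/2-5/4},\qquad\eta=zn^{K-1}.
\]
By \eqref{H}, $d\eta=O(\mu_{K-1}^{1/2})=O(1)$. Hence $\epsilon_m\le\epsilon_{2K}=\eta n^{-1/4}\to0$ for $m\le2K$.

Let $M_m$ be the probability that a given subtorus of dimension $m$ is internally spanned. Let $v_mw_m$ be the probability that it is internally spanned but is not the hull of an open tight set. Then $M_0=w_0$ and $v_0=0$. Since $\tau_jp^{j+1}=c_j\lambda^jw_{2j}$, Lemma \ref{lem:cj} gives
\begin{equation}\label{eq:Mm}
M_m\le(C+v_m)w_m.
\end{equation}

\emph{Step 1: pairs of subtori.} Let $V$ have dimension $m\ge1$. If $V$ is internally spanned, run the merging procedure on $\omega\cap V$ until a part first has hull $V$. This gives two disjointly internally spanned subtori, of dimensions $b\le a<m$ and at distance $\rho\le2$, whose union has hull $V$. If they share $s$ free coordinates, then $m=a+b-s+\rho$. Define the \emph{defect}
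\[
\delta=a+b+2-m=s+2-\rho\ge s.
\]
The number of ordered pairs of subtori of $V$ with these parameters is
\[
\frac{m!}{s!\,(a-s)!\,(b-s)!\,\rho!}\,n^{a+b-2s}(nq)^\rho.
\]
Let $R$ be this number multiplied by $w_aw_b/w_m$. Substituting $p=2\lambda z^2/q^2$ gives
\begin{equation}\label{eq:R}
R=\frac{2\lambda\,s!}{\rho!}\binom as\binom bs\Big(\frac nq\Big)^{2-\rho}z^\delta\,n^{\delta(\delta-2)/4-(a-\delta)(b-\delta)/2}.
\end{equation}
The factor in front of $z^\delta$ is at most $10(a+1)^{2\delta}$.

\emph{Step 2: $v_m=O(\epsilon_m)$ for $m\le2K$.} Suppose first that $\delta\ge1$. By \eqref{eq:R},
\[
R\le10(m^2\epsilon_m)^\delta n^{-\gamma},\qquad\gamma=\frac{\delta(2m-3-\delta)}4+\frac{(a-\delta)(b-\delta)}2.
\]
Since $a<m$ we have $b\ge\delta-1$. If $b\ge\delta$, then $\delta\le m-2$ and $\gamma\ge\delta(m-1)/4$. If $b=\delta-1$, then $a=m-1$, $\delta\le m$ and $\gamma=(\delta-1)(2m-2-\delta)/4$. So $\gamma\ge\delta(m-2)/8\ge0$ in every case except $\delta=1$, $b=0$. In that case \eqref{eq:R} gives $R\le5\epsilon_m$ directly. For each $\delta$ there are at most $3m$ choices of $(b,\rho)$, and these determine the other parameters. Hence, once $\epsilon_{2K}$ is small enough, the sum of $R$ over all parameters with $\delta\ge1$ is at most $C\epsilon_m$.

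If $\delta=0$, then $s=0$, $\rho=2$ and $R=\lambda n^{-ab/2}$. The two subtori are disjoint, so their configurations are independent. If both are hulls of open tight sets, then so is $V$.

Suppose that $v_l\le1$ for all $l<m$. The union bound and \eqref{eq:Mm} give
\[
v_m\le\lambda v_{m-2}+C\sum_{\substack{a+b=m-2\\a\ge b\ge1}}n^{-ab/2}(v_a+v_b)+C\epsilon_m,
\]
with $C$ absolute and $v_{-1}=0$. Let $u_m=\max_{0\le l\le m}v_l/\epsilon_l$. We have $\lambda\epsilon_{m-2}/\epsilon_m=\lambda/n\le3/5$, and $ab\ge m-3$ in the sum. Therefore
\[
u_m\le\max\big\{u_{m-1},\ (3/5+Cm2^{-m/2})u_{m-1}+C\big\},\qquad u_0=0.
\]
The coefficient in parentheses is at most $4/5$ for all $m$ beyond an absolute constant. So this recursion keeps $u_m$ below an absolute constant. As $\epsilon_{2K}\to0$, the assumption $v_l\le1$ then propagates up to $l=2K$. Thus $v_m=O(\epsilon_m)$ and $M_m=O(w_m)$ for $m\le2K$.

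\emph{Step 3: dimensions $2K-1$ and $2K$.} Let
\[
N_m=\binom dmn^{d-m}w_m=p\,n^d(d)_m\,z^mn^{m(m-2)/4}.
\]
Then $N_{2K}=t_K/(c_K\lambda^K)=O(1)$. So $v_{2K}N_{2K}\to0$, which proves (a). No tight set has odd dimension, so
\[
\prob_p(\cI_{2K-1})=O(\epsilon_{2K-1}N_{2K-1})=O\Big(\frac{N_{2K}}{n(d-2K+1)}\Big)\to0.
\]

\emph{Step 4: jumps past dimension $2K$.} Suppose that $\cC_{2K-1}$ occurs. Run the merging procedure on $\omega$, starting from single nodes, and consider the first part of dimension $m\ge2K-1$. Step 3 deals with $m\le2K$. Otherwise $m=2K+h$ with $h\ge1$, and the part is formed from two parts of dimensions $b\le a\le2K-2$. By Step 2 the probability of this is $O(\sum N_mR)$, summed over the possible parameters.

Both $a-\delta$ and $b-\delta=m-a-2$ are at least $h$, and their sum is $2K-2+h-\delta$. Consequently
\[
r:=h+\delta\le2K-2,\qquad(a-\delta)(b-\delta)\ge h(2K-2-\delta).
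\]
Also $N_m\le N_{2K}(d\eta)^hn^{h(h+2)/4}$. Using \eqref{eq:R}, $z=\eta n^{1-K}$ and $K^2=O(d)$, we obtain
\begin{equation}\label{eq:jump}
N_mR\le(Cd\eta)^rn^{-r(4K-6-r)/4-\delta}\le\big(Cd\eta\,n^{-(K-2)/2}\big)^r.
\end{equation}
For each $r\ge1$ there are $O(K^2)$ choices of the parameters, and for $K=1$ there are none.

By passing to subsequences we need only consider three cases. If $K\to\infty$, the sum of \eqref{eq:jump} tends to zero. If $K$ and $n$ are fixed, then $t_K=O(1)$ forces $p$ to be exponentially small in $d$. So $d\eta\to0$, and the sum again tends to zero. If $K$ is fixed and $n\to\infty$, the first exponent of $n$ in \eqref{eq:jump} is negative unless $K=2$, $h=2$ and $\delta=0$. These parameters describe exactly the pair of planes in (b), and their contribution is $O((d\eta)^2)=O(\mu_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plantstar}]
We show that the stars created by adding $B$ are exactly the stars of one $K$-regular tight set. Constants may depend on $r$ and $m$. Note that $d\to\infty$, and put $\ell=\rk B=K-r+m$.

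Let $(A^*,T^*)$ be the random star. By Lemma \ref{lem:lattice}(b), a tight subset of $B$ of rank $a$ either lies in $T^*$ or meets $A^*$ in a tight set of rank between $a-m$ and $a$. By Lemma \ref{lem:subsets}(a), $B$ therefore has on average $O(2^{K-a})$ tight subsets of rank $a$, for each $a\le K$.

Call a tight set \emph{reachable} if it can be obtained from a tight subset of $B$ by adding zero or more nodes of $\omega\setminus B$, one at a time, through tight sets. By \eqref{eq:mu}, the expected number of reachable sets of rank $a\le K$ is
\begin{equation}\label{eq:reach}
O\Big(\sum_{b\le a}2^{K-b}\mu_b\cdots\mu_{a-1}\Big)=O(2^{K-a}).
\end{equation}
Summing over the reachable sets $A$ of rank less than $K$, we get
\begin{equation}\label{eq:boundary}
p\,\expect\sum_A|\partial A|=O\Big(\sum_{a<K}2^{K-a}\mu_a\Big)=O(1).
\end{equation}

\emph{Step 1: exploration.} Fix a large integer $L$ and start with $U=B$. At each step choose, by some fixed rule, a tight set $A\subset U$ of rank less than $K$ that meets $B$, and a node $x\in\partial A\setminus B$ that has not yet been examined. Call the step \emph{risky} if one of the two coordinates in which $x$ differs from $\overline A$ lies in $F(U)$. If the step is not risky, then $x\in\partial U$.

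Now examine $x$. If $x\in\omega$ and the step is risky, abort. If $x\in\omega$ and the step is not risky, add $x$ to $U$. Abort also once $L$ nodes have been added. The exploration \emph{succeeds} if it runs out of steps without aborting.

The set $U$ stays tight and grows one node at a time. By Lemma \ref{lem:lattice}(b), applied to its successive values, every tight subset of $U$ that meets $B$ is reachable. Given the past, each examined node is open with probability $p$. So by \eqref{eq:boundary} the expected number of open nodes found is $O(1)$, and $L$ nodes are added with probability $O(1/L)$.

The final set $U$ has $|F(U)|\le2(\ell+L)$. Hence, for each $A$, only a fraction $O((K+L)/d)$ of $\partial A$ can be used in risky steps. By \eqref{eq:boundary} again, the expected number of open nodes found in risky steps is $O((K+L)/d)=o(1)$. Thus the exploration succeeds with probability $1-O(1/L)-o(1)$.

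\emph{Step 2: regularity.} There are $t_{K-r,m}/p^{\ell+1}$ stars of type $(K-r,m)$, and at most $(\ell+1)^m$ of them have a given support. A tight set $U_0$ of rank $u\in[\ell,\ell+L]$ has at most $(u+1)^L$ subsets of size $\ell+1$. The event $U=U_0$ requires $B\subset U_0$ and $U_0\setminus B\subset\omega$, so
\[
\prob_p(U=U_0)\le K^{O(1)}p^{u+1}/t_{K-r,m}.
\]
In this step the constants may also depend on $L$. By \eqref{eq:tj}, \eqref{eq:stars} and Lemma \ref{lem:cj},
\[
\frac{t_u/c_u}{t_{K-r,m}}=\frac{m!\,Q^{\binom m2}\mu_\ell\cdots\mu_{u-1}}{c_{K-r}}\le Q^{O(1)}\lambda^K.
\]
Lemma \ref{lem:subsets}(b) now shows that $U$ fails to be $K$-regular with probability at most
\[
(KQ)^{O(1)}(\lambda/Q)^K=o(1).
\]

\emph{Step 3: other interactions.} With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(1)] $B\cap\omega=\emptyset$.
\item[(2)] No reachable set of rank $a$ has an open partner of rank $b\ge1$ with $a+b<K$.
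\item[(3)] No single node of $B$ has an open partner of rank less than $K$.
\end{enumerate}
Indeed, (1) follows from $Kp\to0$. A set is disjoint from its partners, so by \eqref{eq:partners}, \eqref{eq:mu} and the count in \eqref{eq:reach}, the expected number of violations of (2) is
\[
O\Big(\sum_{a<K}2^{K-a}Q^{-a}\mu_a\Big)=O(2^{-K}).
\]
Likewise, the expected number of violations of (3) is $O(K\mu_0)=O(K4^{-K})$.

\emph{Step 4: conclusion.} Assume that the exploration succeeds, that $U$ is $K$-regular, and that (1)--(3) hold. We claim that every tight $A\subset\omega\cup B$ of rank at most $K$ that meets $B$ lies in $U$.

This is clear for rank 0. Otherwise split $A$ into partners $A'$ and $A''$, with $A'$ meeting $B$. By induction $A'\subset U$, so $A'$ is reachable. If $A''$ meets $B$, then $A''\subset U$ by induction. If not, then by (2) it is a single open node of $\partial A'\setminus B$, which the exploration has examined and added. This proves the claim.

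Now let $(A,T)$ be a star counted by $\chi_K(\omega\cup B)$ whose support meets $B$. By (3), $A$ itself meets $B$. The set $T$ is nonempty, and the claim applies to $A\cup\{x\}$ for each $x\in T$. So the support lies in $U$. Conversely, a star counted by $\chi_K(U)$ has more than $K\ge L$ nodes, so its support meets $B$. By (1), the stars in $\omega\cup B$ that avoid $B$ are exactly the stars in $\omega$. Therefore, by Lemma \ref{lem:euler},
\[
\chi_K(\omega\cup B)-\chi_K(\omega)=\chi_K(U)=1.
\]
Since $L$ was arbitrary, this holds with probability $1-o(1)$.
\end{proof}

\end{document}
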